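\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}

\newcommand{\bp}{\mathbf p}
\newcommand{\bX}{\mathbf X}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hd}{\widehat d}
\newcommand{\si}{\sigma}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}

\title[Weyl nullity and metrisability]{Weyl nullity and Liouville's metrisability problem}
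\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A projective structure is metrisable if its unparametrised geodesics are those of a metric. The problem of recognising such structures goes back to R.~Liouville. We solve it, for Riemannian and Lorentzian metrics in every dimension $n\ge 3$, by conditions of the least possible differential order. That order is governed by the dimension $\nu$ of the nullity space of the projective Weyl tensor. At each point of a canonical open dense set, a projective structure is locally metrisable if and only if it agrees with a metric one to order $\max\{3,\nu+2\}$ at that point, and this is decided by linear algebra. Nothing is assumed about the algebraic type of the curvature.

In particular order $n$ always suffices. If $\nu\le 1$ then three explicit linear equations suffice, whatever the dimension. For every $n$ and every possible $\nu$ we give real-analytic examples showing that the order cannot be lowered.
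\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The geodesics of an affine connection, taken without their parametrisation, form a family of paths with one member through each point in each direction. Torsion-free connections giving the same family are \emph{projectively equivalent}, and an equivalence class $\bp$ of them is a \emph{projective structure}. It is \emph{metrisable} if it contains the Levi-Civita connection of a metric. The problem of deciding whether this is so was raised by R.~Liouville in 1889 \cite{Liou}. In Lorentzian signature it asks whether a given family of free-fall trajectories comes from a spacetime metric, see \cite{EPS,Mat}.

For surfaces the problem was solved by Bryant, Dunajski and Eastwood \cite{BDE}. Their first obstruction has order $5$ in the connection coefficients, and their sufficient conditions, for real-analytic structures, have order at most $8$. In any dimension, metrisability is governed by a linear overdetermined equation due to Sinjukov \cite{Sin}. Eastwood and Matveev \cite{EM} identified its solutions with the parallel sections of a bundle of rank $(n+1)(n+2)/2$. In principle one may differentiate the curvature of that bundle until no new condition appears, but the resulting bound on the number of differentiations is of the size of the rank. For $n\ge3$, necessary conditions were found by Nurowski \cite{Nur} and by Dunajski and Eastwood \cite{DE}. Generic cases were treated by Matveev \cite{Mat} and, in dimension three, by Eastwood \cite{East}, and Einstein metrics by Gover and Macbeth \cite{GMac}. As far as we know, no better bound has been available that covers all types of curvature. We shall find the exact one, in the following sense.

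\begin{definition}\label{orderdef}
A projective structure $\bp$ is \emph{metrisable to order $r$ at $x$} if there are a metric $g$ near $x$ and a connection in $\bp$ whose coefficients have the same $r$-jet at $x$ as the Christoffel symbols of $g$.
\end{definition}

Such a structure passes, at $x$, every test for metrisability that uses at most $r$ derivatives of the connection.

The answer involves the projective Weyl tensor $W$. Its \emph{nullity} $\nu$ at a point is the dimension of the space of vectors $v$ with $W(\cdot,\cdot)v=0$. Gover and Matveev \cite{GM} studied this invariant on structures already known to be metric. They showed that when $\nu>0$ there is a further invariant, a symmetric tensor $\phi$, and with it a modified tractor connection that controls the compatible metrics. We will see that the nullity also determines how many derivatives are needed to decide whether there is any compatible metric at all.

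In Section \ref{condS} we attach to $\bp$ a decreasing sequence of spaces $S_1\supseteq S_2\supseteq\cdots$ of symmetric tensors. The first is defined algebraically by $W$, and each of the others comes from its predecessor by one differentiation and linear algebra. They are vector bundles over an open dense set, whose points we call \emph{regular}. Fix either Riemannian or Lorentzian signature and let $n\ge3$. The main result, Theorem \ref{main}, is this:
\begin{quote}
\emph{Let $x$ be a regular point and put $r=\max\{3,\nu+2\}$. Then $\bp$ is metrisable near $x$ if and only if it is metrisable to order $r$ at $x$, and this holds if and only if $S_r(x)$ contains a form of the chosen signature.}
\end{quote}
The space $S_r(x)$ then parametrises the compatible metrics, unless $\bp$ is flat. It follows that order $n$ is always enough (Corollary \ref{ordern}). If $\nu\le1$, which covers all non-flat metrisable structures in dimension three, the criterion consists of the three linear equations of Corollary \ref{three}. In Theorem \ref{sharp} we show that $r$ is optimal for each $n\ge3$ and each $\nu\in\{0,\dots,n-2\}$. There are real-analytic structures of nullity $\nu$ that are metrisable to order $r-1$ at every point, but are not metrisable on any open set.

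The proof divides according to the size of $S_1$. The case $\dim S_1\le2$ is short and works in every signature (Proposition \ref{pencil}). In Section \ref{algS} we show that if $\dim S_1\ge3$ then a tensor $\phi$, like that of \cite{GM}, exists before any metric is known to exist, and that the curvature splits into blocks. The identity behind this is due to Bolsinov, Kiosak and Matveev \cite{BKM,KM}. In Section \ref{trS} we follow each block through the associated tractor connection. The Bianchi identity keeps the blocks apart, as in Szab\'o's theory of semi-symmetric spaces \cite{Sz}. Each block can therefore grow only by $\nu+1$ dimensions, and this gives the bound. The role of curvature nullity in the simpler metrisability problem for a single affine connection goes back to Kowalski \cite{Kow}. The examples are in Section \ref{exS}.

The results are local. The restriction to regular points cannot be removed, see Remark \ref{irreg}. In signatures other than Riemannian and Lorentzian we do not settle the case $\dim S_1\ge3$.

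\subsection{Some conventions}
Everything is smooth, and $M$ has dimension $n\ge3$. We fix one of the two signatures, Riemannian or Lorentzian, and call a nondegenerate symmetric form \emph{admissible} if it has this signature. Metrics are admissible unless stated otherwise. We write $T=TM$ and $X\odot Y=X\otimes Y+Y\otimes X$. A tensor $\si\in S^2T$ is viewed both as a bilinear form on $T^*$ and as a map $T^*\to T$. An endomorphism $A$ acts on it by $A\cdot\si=A\si+\si A^t$. A section is $O(k)$ at a point if its derivatives of order less than $k$ vanish there.

\section{Background}\label{backg}

\subsection{Projective curvature and Weyl nullity}
Locally a projective structure contains connections that preserve a volume form. We call these \emph{scales}. A change of scale replaces $\nabla_XY$ by $\nabla_XY+\Upsilon(X)Y+\Upsilon(Y)X$, where $\Upsilon$ is any exact $1$-form. For a bilinear form $\psi$ on $T$ put
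$$
K_\psi(X,Y)V=\psi(Y,V)X-\psi(X,V)Y .
$$
In a scale, the curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ decomposes as
\begin{equation}\label{weyl}
R=W+K_P ,
\end{equation}
with $P$ symmetric and $W$ totally trace-free. The \emph{projective Weyl tensor} $W$ is independent of the scale. It vanishes identically if and only if $\bp$ locally contains a flat connection. We use the following algebraic fact.

\begin{proposition}[{\cite[Section 3]{GM}}]\label{GMprop}
Let $\cR$ be an algebraic curvature tensor for a nondegenerate form $g$, and let $W$ be its trace-free part in the sense of \eqref{weyl}. A nonzero vector $v$ satisfies $W(\cdot,\cdot)v=0$ if and only if $(\cR-BK_g)(\cdot,\cdot)v=0$ for some $B\in\R$. The number $B$ is the same for all such $v$.
\end{proposition}

\subsection{The metrisability equation}
For $\mu\in T$ and $N\in\End T$ define $\delta\mu\in T^*\otimes S^2T$ and $\delta\wedge N\in\Lambda^2T^*\otimes S^2T$ by
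$$
(\delta\mu)(X)=X\odot\mu,\qquad (\delta\wedge N)(X,Y)=X\odot NY-Y\odot NX .
$$
We write $\delta T$ for the bundle of all $\delta\mu$. For a covector $\xi$,
\begin{equation}\label{eval}
(\delta\wedge N)(\xi,\xi)=2\,\xi\wedge N^t\xi ,
\end{equation}
so $\delta\wedge N=0$ if and only if $N$ is a scalar. Also
\begin{equation}\label{Kact}
K_\psi\cdot\si=\delta\wedge(\si\psi),
\end{equation}
where $\si\psi$ is the endomorphism $X\mapsto\si(\psi(X,\cdot))$.

The \emph{metrisability equation} is
\begin{equation}\label{metr}
\nabla\si+\delta\mu=0 ,
\end{equation}
for a section $\si$ of $S^2T$ and a vector field $\mu$, which is determined by $\si$. Here $\si$ has projective weight $-2$. We suppress weights, since each scale trivialises the density bundles. A change of scale adds $\delta(\si\Upsilon)$ to $\nabla\si$, and so the equation is projectively invariant.

\begin{theorem}[\cite{Sin,EM}]\label{SinThm}
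The Levi-Civita connection of a metric $g$, of any signature, lies in $\bp$ if and only if $\si=|\det g|^{1/(n+1)}g^{-1}$ solves \eqref{metr}. Every nondegenerate solution arises in this way.
\end{theorem}

\subsection{Tractor connections}\label{tracS}
The tractor bundle $\cT$ \cite{BEG} has rank $n+1$. It contains a canonical line, spanned by a section $\bX$, and the quotient is $T$. Thus $T^*\subset\cT^*$ is the annihilator of $\bX$. A scale splits $\cT$ as $T\oplus\R\bX$.

Let $\phi$ be any symmetric $(0,2)$-tensor field and put $\Psi=P-\phi$. As in \cite[Section 3.4]{GM}, the formula
$$
\hn_Y(v,\rho)=\bigl(\nabla_Yv+\rho Y,\ Y\rho-\Psi(Y,v)\bigr)
$$
defines a connection on $\cT$ that does not depend on the scale. We denote its exterior covariant derivative by $\hd$. Put
$$
Z=W+K_\phi,\qquad \cC(X,Y;V)=(\nabla_X\Psi)(Y,V)-(\nabla_Y\Psi)(X,V).
$$
Then $R=Z+K_\Psi$, and the curvature of $\hn$ is
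\begin{equation}\label{curv}
\hZ(X,Y)(v,\rho)=\bigl(Z(X,Y)v,\ -\cC(X,Y;v)\bigr).
\end{equation}
The differential Bianchi identity for $R$ reads
\begin{equation}\label{bianchi}
\cyc(\nabla_{X_1}Z)(X_2,X_3)V=\cyc\cC(X_1,X_2;V)X_3 .
\end{equation}

We write a section of $S^2\cT$ as $(\si,\mu,\rho)=\si+\mu\odot\bX+\rho\bX^2$, where $\bX^2=\bX\otimes\bX$, and speak of its top, middle and bottom slots. Then
\begin{equation}\label{s2}
\hn_Y(\si,\mu,\rho)=\bigl(\nabla_Y\si+Y\odot\mu,\ \nabla_Y\mu+\rho Y-(\si\Psi)Y,\ Y\rho-2\Psi(Y,\mu)\bigr).
\end{equation}
A change of scale replaces $\mu$ by $\mu-\si\Upsilon$.

\section{The conditions for metrisability}\label{condS}

\subsection{A canonical flag}
Differentiating \eqref{metr} gives $R\cdot\si=\delta\wedge\nabla\mu$. Let $\Xi\si$ be the totally trace-free part of $W\cdot\si$, that is, its class modulo tensors $\delta\wedge N$. By \eqref{Kact}, solutions take values in
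$$
S_1:=\ker\Xi\subseteq S^2T .
$$
Suppose that $S_j$ has been defined and is a subbundle. Covariant differentiation induces a bundle map
\begin{equation}\label{flag}
S_j\longrightarrow (T^*\otimes S^2T)\big/(T^*\otimes S_j+\delta T),
\end{equation}
and we define $S_{j+1}$ to be its kernel. These spaces are projectively invariant, and solutions of \eqref{metr} take values in all of them. A point is \emph{regular} if, on some neighbourhood of it, $\nu$ is constant and all the $S_j$ and $T^*\otimes S_j+\delta T$ are subbundles. The flag stabilises after finitely many steps, so the regular points form an open dense set.

\begin{lemma}\label{algcurv}
If $g^{-1}\in S_1(x)$ is nondegenerate, then there is a symmetric form $\psi$ such that $\cR=W+K_\psi$ is an algebraic curvature tensor for $g$. Consequently $\nu\le n-2$ at $x$, unless $W(x)=0$.
\end{lemma}
\begin{proof}
By \eqref{Kact} there is a bilinear form $\psi$ with $\cR\cdot g^{-1}=0$. Then $\cR(X,Y)$ is skew-adjoint. Its trace is $\psi(Y,X)-\psi(X,Y)$, so $\psi$ is symmetric and $\cR$ satisfies the first Bianchi identity. An algebraic curvature tensor with a kernel of codimension at most one is zero. So the last claim follows from Proposition \ref{GMprop}.
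\end{proof}

Suppose that, near a regular point,
\begin{equation}\label{muuniq}
\delta T\cap(T^*\otimes S_1)=0 .
\end{equation}
Then there is a unique smooth bundle map $\mu:S_2\to T$ such that
$$
\nabla'\si:=\nabla\si+\delta\mu(\si)
$$
takes values in $T^*\otimes S_1$. The operator $\nabla'$ sends sections of $S_{j+1}$ to sections of $T^*\otimes S_j$. The solutions of \eqref{metr} are the sections of $S_2$ that it annihilates.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $x$ be a regular point of a projective manifold $(M,\bp)$ of dimension $n\ge3$. Let $\nu$ be the Weyl nullity at $x$, and put $r=\max\{3,\nu+2\}$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\bp$ is metrisable near $x$;
\item $\bp$ is metrisable to order $r$ at $x$;
\item $S_r(x)$ contains an admissible form.
\end{enumerate}
If these hold and $W(x)\ne0$, then $\nabla'$ is a flat connection on $S_r$ near $x$. In that case evaluation at $x$ identifies the germs of solutions of \eqref{metr} with $S_r(x)$.
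\end{theorem}

Clearly (i) implies (ii). If $W(x)=0$ then $\nu=n$ near $x$, so $\bp$ is flat there and all three statements hold. If $W(x)\neq0$, the final assertion shows that (iii) implies (i). We deduce that assertion from (iii) in Proposition \ref{pencil} when $\dim S_1\le2$, and in Section \ref{trS} when $\dim S_1\ge3$. The implication from (ii) to (iii) rests on the next lemma.

\begin{lemma}\label{jets}
Let $x$ be regular and $q\ge1$. If sections $\si$ and $\mu$ satisfy $\Xi\si=O(q)$ and $\nabla\si+\delta\mu=O(q-1)$ at $x$, then $\si(x)\in S_q(x)$.
\end{lemma}
\begin{proof}
We show, for $1\le j\le q$, that $\si=\si_j+O(q+1-j)$ for a section $\si_j$ of $S_j$. For $j=1$ this holds because $\Xi$ has constant rank. If it holds for some $j<q$, then $\nabla\si_j+\delta\mu=O(q-j)$. So the image of $\si_j$ under the constant rank map \eqref{flag} is $O(q-j)$, which gives $\si_{j+1}$.
\end{proof}

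If $g$ is as in Definition \ref{orderdef}, the tensor $\si$ of Theorem \ref{SinThm} satisfies $\nabla\si+\delta\mu=O(r+1)$ for some $\mu$. Hence $\Xi\si=O(r)$, and (iii) follows. The same argument, with Lemma \ref{algcurv}, gives the first of two consequences of the theorem.

\begin{corollary}\label{ordern}
If $\bp$ is metrisable to order $n$ at a regular point, then it is metrisable near that point.
\end{corollary}

\begin{corollary}\label{three}
Let $x$ be a regular point with $\nu\le1$, and fix a scale. Then $\bp$ is metrisable near $x$ if and only if there are an admissible $\si\in S^2T_x$, a vector $\mu\in T_x$ and an endomorphism $N$ of $T_x$ such that, for all $X,Y\in T_x$,
\begin{align*}
R\cdot\si&=\delta\wedge N,\\
(\nabla_X\Xi)\si&=\Xi(X\odot\mu),\\
(\nabla^2_{X,Y}\Xi)\si&=(\nabla_X\Xi)(Y\odot\mu)+(\nabla_Y\Xi)(X\odot\mu)+\Xi(Y\odot NX).
\end{align*}
\end{corollary}
\begin{proof}
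For necessity, differentiate \eqref{metr} and the identity $\Xi\si=0$, and put $N=\nabla\mu$. Conversely, extend $\mu$ so that $\nabla\mu=N$ at $x$. The first equation is the Ricci identity needed to extend $\si$ so that $\nabla\si+\delta\mu=O(2)$. The three equations together then say that $\Xi\si=O(3)$. Now apply Lemma \ref{jets} and Theorem \ref{main}.
\end{proof}

\subsection{The case $\dim S_1\le2$}

\begin{proposition}\label{pencil}
Let $x$ be regular, with $\dim S_1\le2$. Suppose that $S_3(x)$ contains a nondegenerate form of any signature. Then \eqref{muuniq} holds, and $\nabla'$ is a flat connection on $S_3$ near $x$. In particular $S_j=S_3$ for all $j\ge3$.
\end{proposition}
\begin{proof}
For $\mu\ne0$ the tensors $X\odot\mu$ span a space of dimension $n\ge3$, so \eqref{muuniq} holds. If $S_1=S_2$, then all the $S_j$ coincide. Otherwise $S_2$ has rank one and so equals $S_3$. In either case $S_2=S_3$, and $\nabla'$ is a connection on this bundle.

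Take a local frame $\si_\alpha$ of $S_3$ with $\si_1$ nondegenerate, and write $\nabla\si_\alpha+\delta\mu_\alpha=\sum_\beta\omega_\alpha^\beta\otimes\si_\beta$. Apply the exterior covariant derivative and use $\si_\alpha\in S_1$. This shows that the curvature forms of $\nabla'$ satisfy $\sum_\beta\Omega_\alpha^\beta\otimes\si_\beta=\delta\wedge N_\alpha$ for certain $N_\alpha$. By \eqref{eval},
$$
\sum_\beta\si_\beta(\xi,\xi)\;\xi\wedge\Omega_\alpha^\beta=0\qquad\text{for all }\xi .
$$
There are at most two terms. The quadratic polynomial $\si_1(\xi,\xi)$ is irreducible, since $n\ge3$. It divides neither $\si_2(\xi,\xi)$ nor any nonzero linear form. Hence $\xi\wedge\Omega_\alpha^\beta=0$ for all $\xi$, and so $\Omega_\alpha^\beta=0$.
\end{proof}

\section{The Weyl tensor when $\dim S_1\ge3$}\label{algS}

In this section we work at one point. We assume that $W\ne0$, that $\dim S_1\ge3$, and that $\si_0=g^{-1}\in S_1$ is admissible.

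\subsection{The invariant $\phi$}
The next statement is a form of the algebraic step in the Fubini theorem of \cite{BKM,KM}. We include a proof.

\begin{proposition}\label{phiprop}
There is a unique bilinear form $\phi$ such that $Z=W+K_\phi$ satisfies
\begin{equation}\label{comm}
S_1=\{\si\in S^2T:\ Z\cdot\si=0\}.
\end{equation}
It is symmetric. Moreover $Z=\cR-BK_g$ for some $B\in\R$, where $\cR$ is as in Lemma \ref{algcurv}.
\end{proposition}
\begin{proof}
Identify $X\wedge Y$ with the skew-adjoint endomorphism $K_g(X,Y)$. Then $\cR$ is a self-adjoint operator on $\Lambda^2T$. Write $\si=L\si_0$ with $L$ self-adjoint. Now $\si\in S_1$ means that $\cR\cdot\si=\delta\wedge L'$ for some $L'$. Taking the $g$-trace shows that $L'$ is self-adjoint, and the equation becomes
\begin{equation}\label{sect}
[\cR(\omega),L]=[\omega,L']\qquad\text{for all }\omega\in\Lambda^2T .
\end{equation}
Apply this to a vector $y$ and take the inner product with $y$. Since $\cR$ is self-adjoint, the result is $\cR(y\wedge Ly)=y\wedge L'y$.

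Let $(A,A')$ be a second solution of \eqref{sect}, with $\Id,A,L$ linearly independent. Using self-adjointness again,
\begin{equation}\label{fub}
\langle z\wedge A'z,\ y\wedge Ly\rangle=\langle z\wedge Az,\ y\wedge L'y\rangle\qquad\text{for all }y,z .
\end{equation}
Let $\mathcal O$ be the ring of complex polynomials in $(y,z)$ modulo $g(y,z)$. This is a nondegenerate quadratic form in $2n\ge6$ variables, so $\mathcal O$ is a unique factorisation domain by the Klein--Nagata theorem \cite[Exercise II.6.5]{Har}. Let $a,a',l,l'\in\mathcal O$ be the classes of $g(Ay,z)$, $g(A'y,z)$, $g(Ly,z)$, $g(L'y,z)$. Then \eqref{fub} gives $a'l=al'$.

The elements $a$ and $l$ have bidegree $(1,1)$ and are linearly independent. A nontrivial common factor would thus be a linear form $\alpha(y)$ or $\alpha(z)$. By symmetry in $y$ and $z$, both $a$ and $l$ would then be multiples of $\alpha(y)\alpha(z)$, which is impossible. So they are coprime, and $a'=Ba$, $l'=Bl$ for a constant $B$, which is real.

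Keeping $A$ fixed, we conclude that $L'-BL$ is a scalar for every solution of \eqref{sect}. Hence $Z=\cR-BK_g$ annihilates $S_1$, and we put $\phi=\psi-Bg$. Conversely, $Z\cdot\si=0$ implies $\si\in S_1$, by \eqref{Kact}.

For uniqueness, suppose that $K_\chi$ annihilates $S_1$. Then $\si\chi$ is a scalar for all $\si\in S_1$. Taking $\si=\si_0$ gives $\chi=cg$, and taking $\si=A\si_0$ gives $c=0$.
\end{proof}

\subsection{The splitting of $Z$}
Decompose $T$ orthogonally into nondegenerate subspaces that are invariant under all $Z(X,Y)$ and admit no further such decomposition. Let $H_1,\dots,H_k$ be the summands on which $Z$ acts nontrivially; the others are lines. We have $k\ge1$, since $W\ne0$. By the symmetries of a curvature tensor,
$$
Z=Z_1+\dots+Z_k ,
$$
where $Z_i$ is an algebraic curvature tensor on $H_i$, extended by zero on $H_i^\perp$. Let $E_i=\ker Z_i$, and let $U_i\subset T^*$ be the annihilator of $E_i$. The metric identifies $U_i$ with the span $\im Z_i\subseteq H_i$ of the images of the $Z_i(X,Y)$. The sum of the $U_i$ is direct, and is the annihilator of $\ker Z$. Put $\nu_0=\dim\ker Z$. By Proposition \ref{GMprop}, $\nu_0\le\nu$. Also
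\begin{equation}\label{Ubig}
\dim U_i\ge2\qquad\text{and}\qquad \si_0\text{ does not vanish on }U_i\times U_i .
\end{equation}
The second statement holds because totally null subspaces have dimension at most one.

\begin{proposition}\label{blocks}
A tensor $\si$ lies in $S_1$ if and only if there are numbers $c_i=c_i(\si)$ with $(\si-c_i\si_0)U_i=0$ for $i=1,\dots,k$. Hence $\dim S_1=k+\frac12\nu_0(\nu_0+1)$, and $k+\nu_0\ge3$.
\end{proposition}
\begin{proof}
The image of $Z_i(X,Y)^t$ lies in $U_i$. So if $(\si-c_i\si_0)U_i=0$, then $Z_i\cdot\si=0$. This proves sufficiency.

Conversely, let $\si=L\si_0\in S_1$. Each $Z_i(X,Y)$ is a value of $Z$, so it commutes with $L$. Thus $L$ preserves $\im Z_i$, and agrees there with its orthogonal compression $L_i$ to $H_i$. The operator $L_i$ is self-adjoint and commutes with $Z_i$. We must show that it is a scalar on $\im Z_i$. If $H_i$ is definite or $2$-dimensional, then $L_i$ itself is a scalar.

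Otherwise $H_i$ is Lorentzian of dimension at least $3$. The real generalised eigenspaces of $L_i$ are nondegenerate and invariant, so there is only one. It cannot belong to a non-real pair, for then its signature would be neutral. So $L_i=c+N$ with $N$ nilpotent. In Lorentzian signature a nonzero nilpotent self-adjoint operator corresponds to a tensor $e\odot a$, with $e$ null and $a\perp e$. Either $a$ is a multiple of $e$, or $N^2$ corresponds to a nonzero multiple of $e\otimes e$. In both cases $Z_i$ annihilates $e\otimes e$, and hence $e$. As it annihilates $e\odot a$, it also annihilates $a$. So $e$ and $a$ are orthogonal to $\im Z_i$, and $N$ vanishes there.

The $c_i$ can be prescribed freely, using the projections onto the $H_i$. They all vanish exactly on $S^2(\ker Z)$. This gives the dimension, and the inequality follows from $\dim S_1\ge3$.
\end{proof}

Thus the $U_i$ are the common eigenspaces of the operators $\si_0^{-1}\si$, $\si\in S_1$, on the annihilator of $\ker Z$. They do not depend on $\si_0$. Nor does $Z_i$, which is the component of $Z$ in $\Lambda^2U_i\otimes\End T$.

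\begin{lemma}\label{traces}
Condition \eqref{muuniq} holds. Moreover, if $\delta\wedge N\in\Lambda^2T^*\otimes S_1$, then $N$ is a scalar.
\end{lemma}
\begin{proof}
Suppose that $\mu\neq0$ and that $Z\cdot(X\odot\mu)=0$ for all $X$. Taking $X=\mu$ shows that $Z$ annihilates $\mu$. It then annihilates every $X$, which is a contradiction.

For the second claim, let $c$ be the $2$-form $c_1(\delta\wedge N)$. For $\xi\in U_1$ we have
\begin{equation}\label{dagger}
\xi(X)NY+\xi(NY)X-\xi(Y)NX-\xi(NX)Y=c(X,Y)\,\si_0\xi .
\end{equation}
Applying $\xi$ gives $2\xi\wedge N^t\xi=\si_0(\xi,\xi)\,c$. By \eqref{Ubig}, $\xi\wedge c=0$ for all $\xi\in U_1$, and so $c\in\Lambda^2U_1$. Since $k+\nu_0\ge3$, there is a nonzero $Y\in E_1$. For this $Y$, equation \eqref{dagger} reads
$$
\xi(NY)X=\xi(NX)Y-\xi(X)NY\qquad\text{for all }X .
$$
The right-hand side has rank at most $2$ as a function of $X$, so both sides vanish. Hence $NY=fY$ and $N^t\xi=f\xi$, with one number $f$ for all $\xi\in U_1$. After replacing $N$ by $N-f$, we have $N^tU_1=0$, and therefore $c=0$. Now \eqref{dagger} says that $\xi\wedge N=0$ for all $\xi\in U_1$. As $\dim U_1\ge2$, this forces $N=0$.
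\end{proof}

\section{The tractor connection and the proof of the main theorem}\label{trS}

Let $x$ be a regular point satisfying (iii) of Theorem \ref{main}, with $W(x)\ne0$ and $\dim S_1\ge3$. We work on a neighbourhood of $x$ where these conditions persist. There $\nabla'$ is defined, by Lemma \ref{traces}, and we must show that it is a flat connection on $S_r$. By continuity it is enough to do so on an open dense subset. We may therefore assume that $\nu_0$, and the ranks of the other bundles defined below, are constant.

The tensor $\phi$ is smooth, being the unique solution of a linear system with smooth coefficients. The $U_i$ are smooth, since locally they are the eigenspaces of a section of $S_1$ with distinct $c_i$. Hence the $Z_i$ and $E_i$ are smooth.

Let $\hn$ be the connection of Section \ref{tracS} defined by $\phi$. Let $G_1\subset S^2\cT$ be the preimage of $S_1$. Let $G_{j+1}$ be the kernel of the bundle map $G_j\to T^*\otimes(S^2\cT/G_j)$ induced by $\hn$. By \eqref{s2},
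\begin{equation}\label{G2}
G_2=\{(\si,\mu(\si),\rho):\ \si\in S_2,\ \rho\in\R\}.
\end{equation}

\subsection{The curvature}

\begin{lemma}\label{schur}
Let $s\in G_2(y)$ have admissible top slot, and choose a scale in which its middle slot is zero. Then $\cC=0$ at $y$.
\end{lemma}
\begin{proof}
In this scale the top slot of $s$ extends to a section $g^{-1}$ of $S_1$ with $\nabla g=0$ at $y$. Put $Z_i(X,Y;V,V')=g(Z_i(X,Y)V,V')$. This field has the symmetries of a curvature tensor, and vanishes if any argument lies in $E_i$. By the Leibniz rule:
\begin{equation}\label{rule}
\nabla_XZ_i\text{ vanishes whenever two of its four arguments lie in }E_i .
\end{equation}

Pair \eqref{bianchi} with $V'$, at $y$. The left-hand side is skew in $V$ and $V'$, so $\cC(\cdot,\cdot;V)\wedge V^\flat=0$ for all $V$. Since $n\ge3$, exactness of the Koszul complex gives $\cC(\cdot,\cdot;V)=\beta\wedge V^\flat$ for some covector $\beta$. Now \eqref{bianchi} and \eqref{rule} imply that
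\begin{equation}\label{beta}
(\beta\wedge V^\flat\wedge V'^\flat)(X_1,X_2,X_3)=0
\end{equation}
whenever the following holds for each $i$: either $V$ and $V'$ both lie in $E_i$, or one of them and two of the $X_a$ lie in $E_i$. We deduce that $\beta=0$. Since $k+\nu_0\ge3$, there are three cases.

\emph{Case $k\ge3$ and $\nu_0=0$.} Take $X_1\in H_a$ and non-null vectors $X_2=V\in H_b$, $X_3=V'\in H_c$, with $a,b,c$ distinct. Then \eqref{beta} gives $\beta(X_1)=0$. The $H_a$ span $T$, so $\beta=0$.

\emph{Case $\nu_0\ge2$.} Take independent $v,v'\in\ker Z$ with $v$ non-null. Put $X_1=V=v$ and $X_2=v'$. With $\omega=\beta\wedge v^\flat$, equation \eqref{beta} says that
$$
\omega(v,v')\,\eta+\eta(v)\,\omega(v',\cdot)-\eta(v')\,\omega(v,\cdot)=0\qquad\text{for every covector }\eta .
$$
A nonzero $\eta$ annihilating $v$ and $v'$ gives $\omega(v,v')=0$. It follows that $\omega(v,\cdot)=0$, so $\beta$ is a multiple of $v^\flat$. There are two independent choices of $v$, so $\beta=0$.

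\emph{Case $k\ge2$ and $\nu_0\ge1$.} We may assume that $H_1$ is definite, so that $E_1=H_1^\perp$. This space is nondegenerate and has dimension at least $2$. Take a unit vector $X_1\in H_1$, a nonzero $X_2=v\in\ker Z$, and any $X_3,V'\in H_1^\perp$. Then \eqref{beta} applies both with $V=v$ and with $V=X_1$. These choices give
$$
\beta(X_1)\,(v^\flat\wedge V'^\flat)(v,X_3)=0,\qquad (\beta\wedge V'^\flat)(v,X_3)=0 .
$$
The first equation shows that $\beta$ vanishes on $H_1$. The second says that $\beta(v)X_3=\beta(X_3)v$ for all $X_3\in H_1^\perp$, so $\beta$ vanishes on $H_1^\perp$.
\end{proof}

\begin{corollary}\label{curvcor}
\begin{enumerate}[\rm(a)]
\item At each point there is a scale in which $\hZ=Z\oplus0$ on $T\oplus\R\bX$. In particular $\hZ=\sum_i\hZ_i$, with $\hZ_i\in\Lambda^2U_i\otimes\End\cT$ equal to $Z_i\oplus0$ in that scale.
\item $\hZ\cdot s=0$ for every $s\in G_2$.
\item Each distribution $E_i$ is integrable and totally geodesic.
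\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from Lemma \ref{schur} and \eqref{curv}. If $s$ has admissible top slot, then $s=\si+\rho\bX^2$ in the scale of the lemma, and (b) follows from \eqref{comm}. Such elements form a nonempty open subset of each fibre of $G_2$, and so they span it.

For (c), work at $y$ in the scale of the lemma, where $\cyc\nabla Z=0$. Let $Y,V$ be sections of $E_i$, and let $X,X',V'\in H_i$. Evaluate this identity on $(Y,X,X';V,V')$. By \eqref{rule}, the only term that can be nonzero is
$$
(\nabla_YZ_i)(X,X';V,V')=-Z_i(X,X';\nabla_YV,V').
$$
Hence $\nabla_YV\in E_i$. This conclusion does not depend on the scale.
\end{proof}

\subsection{Lifting the flag}

\begin{lemma}\label{lift}
For $j\ge3$ the top slot defines an isomorphism $G_j\to S_j$.
\end{lemma}
\begin{proof}
By \eqref{s2} and induction, the top slot maps $G_j$ into $S_j$. Its kernel on $G_2$ is spanned by $\bX^2$. Since $\hn_Y\bX^2=(0,Y,0)$ does not lie in $G_2$ for $Y\neq0$, the map is injective for $j\ge3$. It remains to show that it is onto.

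Let $\si$ be a section of $S_3$ and put $s=(\si,\mu(\si),0)$. The top slot of $\hn s$ lies in $T^*\otimes S_2$. So $\hn s=t+(0,N,0)$, where $t$ is a $1$-form with values in $G_2$ and $N\in\End T$. Apply $\hd$. The left-hand side gives $\hZ\cdot s=0$, and $\hd t$ takes values in $G_1$. The top slot therefore yields $\delta\wedge N\in\Lambda^2T^*\otimes S_1$. By Lemma \ref{traces}, $N=f\Id$. Then $s-f\bX^2$ is a section of $G_3$.

Now assume the result for some $j\ge3$, and let $\si$ be a section of $S_{j+1}$. Let $s$ be its lift to $G_j$, and let $t$ be the lift of $\nabla'\si$ to $T^*\otimes G_j$. Then $\hn s-t$ takes values in $G_2$ and has zero top slot. So it equals $\alpha\otimes\bX^2$ for a $1$-form $\alpha$. Applying $\hd$ shows that $\hd(\alpha\otimes\bX^2)=-\hd t$ takes values in $G_2$. Its top slot is zero, so by \eqref{G2} its middle slot $\alpha(Y)X-\alpha(X)Y$ is zero too. Thus $\alpha=0$, and $s$ is a section of $G_{j+1}$.
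\end{proof}

\subsection{The growth of the blocks}
This is the step in which the nullity enters. Define subbundles of $\cT^*$ as follows. Put $\cU^i_0=U_i$, and let $\cU^i_{j+1}$ be spanned by the sections of $\cU^i_j$ and their covariant derivatives. For a section $\xi$ of $T^*\subset\cT^*$ we have
\begin{equation}\label{xiX}
(\hn_Y\xi)(\bX)=-\xi(Y).
\end{equation}
So $\cU^i_1$ is not contained in $T^*$.

\begin{proposition}\label{growth}
The bundle $\cU^i_j$ is parallel for $j\ge\max\{1,\nu_0\}$.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{rank}
\operatorname{rank}\cU^i_j\le\dim U_i+\nu_0+1\qquad\text{for all }j .
\end{equation}
By Corollary \ref{curvcor}(c), the preimage of $E_i$ in $\cT$ is parallel along the leaves of $E_i$. So is its annihilator $U_i$. For $Y,Y'\in E_i$ we have $\hZ(Y,Y')=\sum_{l\ne i}\hZ_l(Y,Y')$, and this annihilates $U_i$. Hence $U_i$ is locally spanned by sections that are parallel along the leaves.

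Let $u$ be any section of $\cT^*$ that is parallel along the leaves. Then $\hZ(Y,Y')u=0$ for $Y,Y'\in E_i$. Since the sum of the $U_l$ is direct, this says that every $\hZ_l$ with $l\ne i$ annihilates $u$. Hence $\hZ(Y,X)u=0$ for $Y\in E_i$ and arbitrary $X$. Take $X$ and $Y$ to be coordinate fields of a foliation chart, with $Y$ tangent to the leaves. Then
$$
\hn_Y\hn_Xu=\hn_X\hn_Yu+\hZ(Y,X)u=0 .
$$
By induction, every $\cU^i_j$ is spanned by sections that are parallel along the leaves. It therefore annihilates the images of the $\hZ_l$, $l\ne i$. These images span a space of dimension $\sum_{l\ne i}\dim U_l=n-\nu_0-\dim U_i$, which proves \eqref{rank}.

Suppose next that $\operatorname{rank}\cU^i_1=\dim U_i+1$. Choose a section $u$ of $\cU^i_1$ with $u(\bX)=1$. By \eqref{xiX}, each section $\xi$ of $U_i$ satisfies $\hn\xi\equiv-\xi\otimes u$ modulo $U_i$. The curvature preserves $U_i$. So applying $\hd$ gives $\xi\wedge\hn u\equiv0$ modulo $\cU^i_1$. As $\dim U_i\ge2$, it follows that $\hn u$ takes values in $\cU^i_1$. Thus $\cU^i_1$ is parallel.

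Otherwise $\operatorname{rank}\cU^i_1\ge\dim U_i+2$. The rank then increases at each step until the bundle is parallel. By \eqref{rank}, this has happened by $j=\nu_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{lift} there is a local section $s_0$ of $G_r$ with admissible top slot $\si_0$. We regard the $c_i$ of Proposition \ref{blocks} as linear forms on $G_1$, so that $c_i(s_0)=1$. For $j\le r$ let $G^i_j$ be the kernel of $c_i$ on $G_j$. Since $r-2\ge\max\{1,\nu_0\}$, the bundle
$$
\cU^i:=\cU^i_{r-2}
$$
is parallel. Hence so is $\cP_i=\{s\in S^2\cT:\ s\,\cU^i=0\}$, where $s$ is viewed as a map $\cT^*\to\cT$. Note that $s_0\notin\cP_i$.

\smallskip
\emph{Step 1. If $s$ is a section of $G^i_2$, then $s\,U_i=0$ and $c_i(\hn s)=0$.}
Let $\xi$ be a section of $U_i$. Since $c_i(s)=0$, we have $s\xi=a(\xi)\bX$ for a linear form $a$ on $U_i$. Differentiating $s(\xi,\xi)=0$ and using \eqref{xiX} gives
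$$
c_i(\hn_Ys)\,\si_0(\xi,\xi)=2a(\xi)\xi(Y).
$$
If $a\ne0$, then as $Y$ varies the right-hand sides span a space of quadratic forms on $U_i$ of dimension $\dim U_i\ge2$. This is impossible. So $a=0$, and then $c_i(\hn s)=0$ by \eqref{Ubig}.

\smallskip
\emph{Step 2. For $1\le j\le r-1$,}
\begin{equation}\label{step2}
G^i_{j+1}\,\cU^i_{j-1}=0\qquad\text{and}\qquad G^i_{j+1}\,\cU^i_j\subseteq\R\bX .
\end{equation}
We argue by induction, assuming that $G^i_j\,\cU^i_{j-1}\subseteq\R\bX$. For $j=1$ this holds by the definition of $c_i$. Let $s$ be a section of $G^i_{j+1}$ and $u$ a section of $\cU^i_{j-1}$. Then $su=a\bX$ for a function $a$. By Step 1, $\hn s$ takes values in $G^i_j$. So differentiation gives
$$
s\,\hn_Yu\equiv aY\quad\text{modulo }\bX .
$$
Pair this with $\xi\in U_i$. Since $s$ is symmetric and $s\xi=0$, we get $a\,\xi(Y)=0$ for all $Y$. Hence $a=0$, and both parts of \eqref{step2} follow.

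\smallskip
\emph{Step 3. The bundle $\R s_0+\cP_i$ is parallel.}
Put $\gamma=c_i(\hn s_0)$. The $1$-form $\hn s_0-\gamma\otimes s_0$ takes values in $G^i_{r-1}$. By \eqref{step2}, these values map $\cU^i$ into $\R\bX$. They are symmetric, and $\cU^i$ contains an element $u$ with $u(\bX)=1$. So there is a $1$-form $\alpha$ such that
$$
\hn s_0\equiv\gamma\otimes s_0+\alpha\otimes\bX^2\quad\text{modulo }\cP_i .
$$
We apply $\hd$, using that $\cP_i$ is parallel and that $\hZ\cdot s_0=0$. This gives
$$
d\gamma\otimes s_0+(d\alpha-\gamma\wedge\alpha)\otimes\bX^2-\alpha\wedge\hn\bX^2\equiv0\quad\text{modulo }\cP_i .
$$
Recall that $\hn_Y\bX^2=Y\odot\bX$. Evaluating on $(\xi,\xi)$, for $\xi\in U_i$, gives $d\gamma=0$ by \eqref{Ubig}. Evaluating on $(\xi,u)$ then gives $\alpha\wedge\xi=0$ for all $\xi\in U_i$. Hence $\alpha=0$, which proves the claim.

\smallskip
To conclude, consider the parallel subbundle
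$$
\mathcal Q=\bigcap_{i=1}^k(\R s_0+\cP_i).
$$
By Proposition \ref{blocks} it lies in $G_1$. Being parallel, it lies in every $G_j$. On the other hand $G_r\subseteq\mathcal Q$, by \eqref{step2} with $j=r-1$. So $G_r=\mathcal Q$ is parallel, and it is flat by Corollary \ref{curvcor}(b). The isomorphism of Lemma \ref{lift} takes $\hn$ on $G_r$ to $\nabla'$ on $S_r$. Hence $\nabla'$ is a flat connection on $S_r$, and Theorem \ref{main} is proved. \qed

\section{The order cannot be lowered}\label{exS}

\begin{theorem}\label{sharp}
Let $n\ge3$ and $0\le\nu\le n-2$, and put $r=\max\{3,\nu+2\}$. There is a real-analytic projective structure on an open subset of $\R^n$, with Weyl nullity $\nu$ everywhere, such that:
\begin{enumerate}[\rm(a)]
\item it is metrisable to order $r-1$ at every point;
\item on no open set does it come from a metric, of any signature.
\end{enumerate}
\end{theorem}

\subsection{A family of connections}
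Use coordinates $(t,x)\in\R\times\R^{n-1}$. Let $\epsilon=1$ in the Riemannian case and $\epsilon=-1$ in the Lorentzian case. Given functions $w(t,x)>0$ and $F^i(t,x)$, consider the torsion-free connection whose nonzero coefficients are
\begin{equation}\label{family}
\Gamma^t_{ti}=\frac{\partial_iw}{w},\qquad \Gamma^t_{tt}=\frac{\partial_tw}{w},\qquad \Gamma^i_{tt}=-\epsilon F^i .
\end{equation}
It preserves the volume form $w\,dt\,dx$. Its curvature at a point with $t=t_0$ depends on $F$ only through $F(t_0,\cdot)$.

If $F^i=wQ^{ij}\partial_jw$, with $Q$ constant and positive definite, then \eqref{family} is the Levi-Civita connection of
\begin{equation}\label{model}
g=Q^{-1}+\epsilon w^2dt^2 .
\end{equation}
Metrics of this form are a classical source of examples with curvature nullity, see \cite{Sek}. Take an orthonormal basis with $e_0$ along $\partial_t$, and with $e_1,\dots,e_{n-1}$ eigenvectors of the Hessian of $w(t,\cdot)$ relative to $Q^{-1}$. Let $h_i$ be the eigenvalues. Then
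$$
R(e_a,e_b)=r_{ab}K_g(e_a,e_b),\qquad r_{ij}=0,\qquad r_{0i}=-h_i/w .
$$
For $B\in\R$, form the graph on $\{0,\dots,n-1\}$ in which $a$ and $b$ are joined when $r_{ab}\ne B$. The isolated vertices span the kernel of $R-BK_g$, and the other components span its blocks $H_i$. If $B\ne0$ there are at most two components, and only the vertex $0$ can be isolated. So Propositions \ref{phiprop} and \ref{blocks} show, for $W\neq0$, that
\begin{equation}\label{graph}
\dim S_1\ge3\ \text{ only if $Z=R$ and the graph for $B=0$ has at least three components.}
\end{equation}

We shall also need the solutions of \eqref{metr} of the form
\begin{equation}\label{ansatz}
\si=\si^{ij}\partial_i\otimes\partial_j+\epsilon c\,w^{-2}\,\partial_t\otimes\partial_t .
\end{equation}
Substitution shows that \eqref{ansatz} is a solution if and only if $c$ is constant, the $\si^{ij}$ do not depend on $t$, and there are functions $\mu^j$ with
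\begin{equation}\label{red}
\partial_k\si^{ij}+\delta^i_k\mu^j+\delta^j_k\mu^i=0,\qquad w\si^{jk}\partial_kw+w^2\mu^j=cF^j .
\end{equation}

\begin{lemma}\label{osc}
Suppose that $F-F_0$ is divisible by $(t-t_0)^m$, with $m\ge1$, and that the structure given by $(w,F_0)$ is metrisable near $(t_0,x_0)$. Then the structure given by $(w,F)$ is metrisable to order $m$ at $(t_0,x_0)$.
\end{lemma}
\begin{proof}
The $m$-jets of the two connections at this point differ only in $\Gamma^i_{tt}$, and there by $b^i(t-t_0)^m$ with $b$ constant. Pull back the second connection by the diffeomorphism
$$
(t,x)\mapsto\Bigl(t,\ x+\frac{(t-t_0)^{m+2}}{(m+1)(m+2)}\,b\Bigr).
$$
Up to terms that are $O(m+1)$, this adds exactly $b^i(t-t_0)^m$ to $\Gamma^i_{tt}$.
\end{proof}

\subsection{The case $\nu=0$}
On the set where $t>0$ and $x\ne0$, take
$$
w=\sqrt{t+|x|^2},\qquad F=\kappa(t)\,x,\qquad \kappa(t)=1/t .
$$
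At a point with $t=t_0$, the curvature is that of \eqref{model} with $Q=\kappa(t_0)\Id$. The eigenvalues $h_i$ are $\kappa t/w^3$ and $\kappa/w$, which are nonzero and distinct. So there is no isolated vertex for any $B$, and $\nu=0$ by Proposition \ref{GMprop}. The graph for $B=0$ is connected, so $\dim S_1\le2$ by \eqref{graph}.

For constants $a,b,c$ let $\si_{a,b,c}$ be the tensor \eqref{ansatz} with $\si^{ij}=a\delta^{ij}+bx^ix^j$. By \eqref{red}, with $\mu=-bx$, it is a solution for $F_0=\kappa_0(t)x$ exactly when $c\kappa_0(t)=a-bt$. Take $\kappa_0$ to be the tangent line of $\kappa$ at $t_0$, and $c=1$. Then $a$ and $b$ are positive, so $\si_{a,b,1}$ is admissible. Since $F-F_0$ is divisible by $(t-t_0)^2$, Lemma \ref{osc} proves (a).

Letting $\kappa_0$ range over all affine functions with $\kappa_0(t_0)=\kappa(t_0)$, we see that $S_1$ contains a $2$-dimensional space of tensors $\si_{a,b,c}$. Hence
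$$
S_1=\{\si_{a,b,c}:\ a-bt=c\kappa(t)\}.
$$
So any local solution of \eqref{metr} has the form $\si_{a,b,c}$ for functions $a,b,c$ satisfying this relation. As noted after \eqref{ansatz}, $c$ is constant and $a,b$ do not depend on $t$. But $\kappa$ is not affine on any interval. Hence $c=0$ and the solution is degenerate, which proves (b).

\subsection{The case $1\le\nu\le n-2$}
Identify $\R^{n-1}$ with the polynomials of degree at most $n-2$ in a variable $z$. Let $p(t)$ be the covector given by evaluation at $z=t$. Its derivatives $p(t),p'(t),\dots,p^{(n-2)}(t)$ form a basis of the dual space. Let $v(s)$ be the polynomial $(z-s)^{n-2}$. Then
\begin{equation}\label{pv}
\langle p^{(a)}(t),v(s)\rangle\ \text{ is a constant multiple of }\ (t-s)^{n-2-a}.
\end{equation}
Fix a positive definite $Q_0$ and put $q=n-1-\nu$. For $t>0$ define
$$
Q(t)=Q_0+\int_0^tv(s)\otimes v(s)\,ds,\qquad w=1+\frac12\sum_{a=0}^{q-1}\langle p^{(a)}(t),x\rangle^2,
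$$
and let $F^i=wQ^{ij}(t)\partial_jw$.

Let $F_0$ be obtained by replacing $Q(t)$ with $Q(t_0)$; it gives a metric \eqref{model}. For $a\le q-1$ the exponent in \eqref{pv} is at least $\nu$. So $(Q(t)-Q(t_0))p^{(a)}(t)$ is divisible by $(t-t_0)^{\nu+1}$, and hence so is $F-F_0$. Lemma \ref{osc} proves (a).

The Hessian of $w(t,\cdot)$ has rank $q$, so the Weyl nullity is $n-1-q=\nu$. The tensors annihilated by $R$ lie in $S_1$ and form a space of dimension at least $2$. By \eqref{graph} they therefore make up all of $S_1$. The curvature $R$ has a single block, with $U_1$ spanned by $dt$ and $p,\dots,p^{(q-1)}$. So any local solution of \eqref{metr} has the form \eqref{ansatz}, and its part $\bar\si=(\si^{ij})$ satisfies
$$
(\bar\si-cQ(t))\,p(t)=0 .
$$
Here $c$ is constant and $\bar\si$ does not depend on $t$. By \eqref{pv}, $Q'(t)p^{(a)}(t)=0$ for $a\le n-3$. Differentiating repeatedly in $t$ thus gives $(\bar\si-cQ(t))p^{(a)}(t)=0$ for all $a\le n-2$. So $\bar\si=cQ(t)$. Since $Q'\ne0$, we get $c=0$, which proves (b). This completes the proof of Theorem \ref{sharp}. \qed

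\begin{remark}\label{irreg}
At a point that is not regular, even the infinite jet may fail to decide metrisability. Let $\chi(t)$ be smooth, positive for $t\ne0$, and vanishing to infinite order at $0$. In \eqref{family} take $w=1+\chi(t)(x^1)^2$ and $F^i=\kappa w\,\partial_iw$, where $\kappa=1$ for $t<0$ and $\kappa=2$ for $t>0$. This connection is smooth. It is a Levi-Civita connection on each side of $t=0$, and it is flat to infinite order along $t=0$. As above, any solution of \eqref{metr} has the form \eqref{ansatz} with $\si^{11}=c\kappa$ for $t\ne0$. By continuity $c=0$ at $t=0$. So the structure is not metrisable near any point of this hyperplane.
\end{remark}

\end{document}
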